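\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Colimit-density, its dual, and large cardinals}
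\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve a problem of Ad\'amek, Brooke-Taylor, Campion, Positselski, and Rosick\'y on colimit-dense subcategories. The statement that every category with a small colimit-dense subcategory and a presentable generator has a small dense subcategory is equivalent to Vop\v enka's principle, while for cocomplete categories it holds outright. We then ask when a locally presentable category has a small \emph{limit}-dense subcategory. Given a proper class of strongly compact cardinals, an additive one does exactly when all its objects are coproducts of objects from a fixed set. In the last section we settle the case of modules with no set-theoretic hypothesis: such a subcategory exists if and only if the ring is pure semisimple or the measurable cardinals form a set.
\end{abstract}

\maketitle

\tableofcontents

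\section{Introduction}

There are two natural ways of saying that a category $\K$ is built from a small subcategory $\G$ in a single step. One can ask that every object be the colimit of its canonical diagram in $\G$, in which case $\G$ is \emph{dense} \cite{Isb60}. Or one can ask only that every object be the colimit of some diagram in $\G$, in which case $\G$ is \emph{colimit-dense}. A category with a small dense subcategory is called \emph{bounded}.

It was stated in \cite[Theorem~9]{RTA90}, and again in \cite[Theorem~6.35]{AR94}, that under Vop\v enka's principle every category with a small colimit-dense subcategory is bounded. Ad\'amek, Brooke-Taylor, Campion, Positselski, and Rosick\'y showed in \cite{ABCPR} that this is false. Every set is a limit of three-element sets and every vector space is a limit of spaces of countable dimension, whereas the duals of these two categories are unbounded once there is a proper class of measurable cardinals. They also repaired the statement: under Vop\v enka's principle, a cocomplete category with a small colimit-dense subcategory and a generator of presentable objects is bounded. This leaves two questions.
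\begin{enumerate}\setlength\itemsep{0.25em}
\item If every category with a presentable generator and a small colimit-dense subcategory is bounded, does Vop\v enka's principle follow? This is \cite[Open Problem~1.2]{ABCPR}.
\item How special are the two counterexamples? That is, which locally presentable categories have a small limit-dense subcategory?
\end{enumerate}
In this paper we answer (1) completely, and we answer (2) for additive categories.

Problem (1) is posed without the word ``cocomplete'', but it comes directly after a theorem about cocomplete categories. It can therefore be read in two ways, and the two readings have opposite answers.

\begin{teo}[\ref{cocomplete}, \ref{vopenka}]
Every cocomplete category with a presentable generator and a small colimit-dense subcategory is bounded. The same statement without cocompleteness is equivalent to Vop\v enka's principle.
\end{teo}

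Thus \cite[Theorem~1.1]{ABCPR} needs no large cardinals, and with its large cardinal hypothesis it needs no cocompleteness.

Regarding (2), sets and vector spaces have in common that all their objects are coproducts of a single object. We show that in any locally presentable category coproducts of small objects are also limits of small objects. In the additive case, with enough large cardinals, there is no other way of obtaining a limit-dense subcategory.

\begin{teo}[\ref{characterization}]
Assume that there is a proper class of strongly compact cardinals. The following are equivalent for an additive locally presentable category $\K$:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\K$ has a small limit-dense subcategory;
\item every object of $\K$ is a coproduct of objects from a fixed set;
\item for some regular $\lambda$, every $\lambda$-pure morphism of $\K$ splits.
\end{enumerate}
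\end{teo}

The implications $(2)\Rightarrow(1)\Rightarrow(3)$ do not use additivity. The idea behind $(1)\Rightarrow(3)$ is to work in the free completion of a small subcategory $\C$, where each object of $\K$ has a virtual reflection in the sense of \cite{LT23}. A sufficiently complete ultrafilter makes a pure morphism split in that completion, and the splitting can be brought back to $\K$ whenever the domain is a limit of objects of $\C$.

For locally finitely presentable additive categories, a construction with trees reduces the hypothesis to one large enough measurable cardinal (Theorem~\ref{measurable}). For modules this is the exact hypothesis.

\begin{teo}[\ref{modules}]
The category of right modules over a ring $R$ has a small limit-dense subcategory if and only if $R$ is right pure semisimple or the measurable cardinals form a set.
\end{teo}

For example, every abelian group is a limit of countable groups if and only if there is no measurable cardinal (Corollary~\ref{countable}).

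Section~\ref{back} fixes terminology and states the results that we quote. Problem (1) is solved in Section~\ref{bounded}. In Section~\ref{limitdense} we introduce virtually split morphisms and prove the characterization theorem, and in Section~\ref{puresemisimple} we treat measurable cardinals and modules.

\section{Background notions}\label{back}

\subsection{Density and generators}

As in \cite{AR94}, we work in a theory of sets and classes with choice for classes. Categories are locally small and diagrams are small. The subcategories and generators considered below are full, except for subcategories of the domain of a diagram.

A small $\G\subseteq\K$ is \emph{dense} if the functor $\K\to[\G^{op},\Set]$ sending $X$ to $\K(-,X)|_\G$ is fully faithful. It is a \emph{generator} if this functor is faithful. A generator $\G$ is \emph{strong} if a monomorphism $m\colon Y\to X$ is invertible whenever every morphism from an object of $\G$ to $X$ factors through $m$. We have
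$$\text{dense}\ \Rightarrow\ \text{colimit-dense}\ \Rightarrow\ \text{strong generator}.$$
The duals of the first two notions are called \emph{codense} and \emph{limit-dense}.

An object $A$ is \emph{$\lambda$-presentable} if $\K(A,-)$ preserves those $\lambda$-filtered colimits which exist in $\K$. A generator is \emph{presentable} if, for some regular $\lambda$, all its objects are $\lambda$-presentable.

\subsection{Large cardinals}

An uncountable cardinal $\kappa$ is \emph{measurable} if it carries a non-principal $\kappa$-complete ultrafilter. It is \emph{strongly compact} if it is regular and every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Such cardinals are strongly inaccessible. The measurable cardinals form a set if and only if, for some infinite $\mu$, every $\mu^+$-complete ultrafilter is principal. There are no measurable cardinals if and only if this holds for $\mu=\aleph_0$.

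We use two standard equivalent forms of \emph{Vop\v enka's principle}; see \cite[Chapter~6 and Appendix]{AR94} and \cite[Chapter~20]{Jec03}.
\begin{enumerate}\setlength\itemsep{0.25em}
\item In any proper class of structures for a common finitary signature, some member embeds in another.
\item There is no \emph{rigid} proper class of graphs, that is, no proper class of graphs among which the only homomorphisms are the identities.
\end{enumerate}
Here a graph is a set with a binary relation. The principle implies that there is a proper class of strongly compact cardinals.

\subsection{Purity}

A morphism $f\colon X\to Y$ is \emph{$\lambda$-pure} if, whenever $fu=vh$ with $h\colon A\to B$ a morphism between $\lambda$-presentable objects, $u$ factors through $h$. We say that $f$ \emph{splits} if it has a retraction.

\begin{prop}[{\cite[2.29 and 2.33]{AR94}}]\label{puresub}
Let $\K$ be locally $\lambda$-presentable. Every $\lambda$-pure morphism is a monomorphism. There are arbitrarily large regular $\gamma$ such that each $\gamma$-presentable subobject of an object is contained in a $\gamma$-presentable $\lambda$-pure subobject.
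\end{prop}

Up to isomorphism, the $\lambda$-presentable objects have only a set of strong quotients. Hence we can choose $\gamma$ so that every morphism with $\lambda$-presentable domain factors through a $\gamma$-presentable $\lambda$-pure subobject of its codomain.

An additive locally finitely presentable category $\K$ is \emph{pure semisimple} if every object is a retract of a coproduct of finitely presentable objects. A ring is right pure semisimple if its category of right modules is so.

Any additive locally finitely presentable $\K$ is equivalent to the category of flat contravariant additive functors on its finitely presentable objects \cite[1.4]{CB94}, and it is pure semisimple exactly when all of these are projective. By Bass's Theorem~P \cite{Bas60}, in its version for rings with several objects \cite{Har73,Sim77}, this amounts to the descending chain condition on principal subfunctors of the covariant representables. We record the consequence that we need.

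\begin{prop}\label{bass}
If an additive locally finitely presentable category is not pure semisimple, there are finitely presentable objects $B_n$ and morphisms $b_n\colon B_n\to B_{n+1}$ such that for no $n\geq1$ does $b_{n-1}\cdots b_0$ factor through $b_n\cdots b_0$.
\end{prop}

\section{From colimit-density to density}\label{bounded}

\subsection{The cocomplete case}

We begin with a criterion for density.

\begin{lema}\label{criterion}
Let $\G_0\subseteq\G\subseteq\K$ be small, with $\G_0$ a generator. Suppose that each $X\in\K$ has a colimit cocone $(c_i\colon G_i\to X)_i$, with $G_i\in\G$, such that every morphism from an object of $\G_0$ to $X$ factors through some $c_i$. Then $\G$ is dense.
\end{lema}
\begin{proof}
Since $\G$ is a generator, only fullness needs to be proved. Let $\varphi\colon\K(-,X)|_\G\to\K(-,Y)|_\G$ be natural. The morphisms $\varphi(c_i)$ form a cocone, so there is $f\colon X\to Y$ with $fc_i=\varphi(c_i)$ for all $i$.

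If $p\colon P\to X$ has $P\in\G_0$, write $p=c_ip'$. Then $\varphi(p)=\varphi(c_i)p'=fp$.

Now let $g\colon G\to X$ with $G\in\G$. For each $q\colon P\to G$ with $P\in\G_0$ we have $\varphi(g)q=\varphi(gq)=fgq$. As $\G_0$ is a generator, $\varphi(g)=fg$.
\end{proof}

\begin{obs}
The hypothesis is satisfied when $\G$ is \emph{consistently colimit-dense} in the sense of \cite[Definition~2.1]{ABCPR}. So Vop\v enka's principle can be removed from \cite[Theorem~2.2]{ABCPR}, which says that a category with such a subcategory is bounded.
\end{obs}

In a cocomplete category we can even weaken colimit-density to the existence of a strong generator.

\begin{teo}\label{cocomplete}
A cocomplete category $\K$ with a presentable generator and a strong generator is bounded.
\end{teo}
\begin{proof}
Let $\G_0$ be a generator made of $\lambda$-presentable objects and let $\G_1$ be a strong generator. The closure $\G$ of $\G_0\cup\G_1$ under $\lambda$-small colimits is essentially small.

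For $X\in\K$ the category $\G/X$ is $\lambda$-filtered. Let $X'$ be the colimit of the projection $\G/X\to\K$, and let $c\colon X'\to X$ be the comparison. For $P\in\G_0$ we have
$$\K(P,X')\cong\colim_{(G\to X)\in\G/X}\K(P,G)\cong\K(P,X),$$
where the second isomorphism holds because $P\in\G$. Thus $\K(P,c)$ is bijective for all $P\in\G_0$, and so $c$ is a monomorphism.

Every morphism from an object of $\G_1$ to $X$ factors through $c$, so $c$ is invertible. Hence each object is the colimit of its canonical diagram in $\G$, and $\G$ is dense.
\end{proof}

Since the negation of Vop\v enka's principle is consistent, the cocomplete reading of \cite[Open Problem~1.2]{ABCPR} has a negative answer.

\subsection{The general case}

Without cocompleteness we cannot make a diagram filtered by adding small colimits to it. The next lemma says that, under Vop\v enka's principle, enough of these colimits exist anyway. It is a L\"owenheim--Skolem argument of the kind used in Stavi's theorem; see \cite{MV11}. By the size of a category we mean its number of morphisms.

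\begin{lema}\label{ls}
Assume Vop\v enka's principle. Let $\G\subseteq\K$ be small and let $\lambda$ be regular. There is a cardinal $\mu$ such that every colimit in $\K$ of a diagram in $\G$ is a $\lambda$-directed colimit of objects which are colimits of diagrams in $\G$ of size less than $\mu$.
\end{lema}
\begin{proof}
Let $D\colon\I\to\G$ be a diagram with a colimit in $\K$. Call a subcategory $\J\subseteq\I$ \emph{good} if $D|_\J$ also has a colimit in $\K$.

We claim that for each cardinal $\nu$ there is a cardinal $F(\nu)$, independent of $D$, such that any family $s=(s_\alpha)_{\alpha<\nu}$ of morphisms of $\I$ lies in a good subcategory of size at most $F(\nu)$.

Call the pair $(D,s)$ \emph{minimal} if no good subcategory containing $s$ has size smaller than that of $\I$. If the claim fails for $\nu$, then by restricting to good subcategories of least size we obtain minimal pairs of arbitrarily large size. Choose a proper class of these with pairwise different sizes.

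Regard each pair $(D,s)$ as a structure on the set of morphisms of $\I$, with:
\begin{itemize}
\item two unary operations giving the identities of the domain and codomain;
\item a ternary relation for composition;
\item a unary predicate $D^{-1}(g)$ for each morphism $g$ of $\G$;
\item a constant for each $s_\alpha$.
\end{itemize}
By Vop\v enka's principle one of the chosen structures $(D,s)$ embeds in another, $(D',s')$. The image is a subcategory containing $s'$. It is good, because the restriction of $D'$ to it is isomorphic to $D$. Its size is smaller than that of $(D',s')$, and this contradicts minimality. The claim is proved.

Take $\mu$ of cofinality $\lambda$ such that $F(\nu)<\mu$ for all $\nu<\mu$. For any $D$ as above, the good subcategories of size less than $\mu$ form a $\lambda$-directed poset whose union is $\I$. A cocone on $D$ is therefore the same as a compatible family of cocones on the restrictions $D|_\J$. Thus $\colim D\cong\colim_\J(\colim D|_\J)$.
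\end{proof}

For the converse we add one object to a rigid class of graphs.

\begin{prop}\label{example}
If Vop\v enka's principle fails, there is an unbounded category with a colimit-dense subcategory consisting of three finitely presentable objects.
\end{prop}
\begin{proof}
Let $\R$ be a rigid proper class of graphs, which we may take to be infinite. Let $V$ be the graph with one vertex and no edge, and let $E$ be the graph with two vertices and one edge from the first to the second.

Each $X\in\R$ has an edge, by rigidity. Hence there is no homomorphism $X\to V$. There is no homomorphism $X\to E$ either, since composing it with some $E\to X$ would give an endomorphism of $X$ with finite image.

Let $\K$ consist of the graphs $V$, $E$ and the members of $\R$, with all homomorphisms between them, together with a further object $P$. Put $\K(P,X)=\{0,1\}$ for $X\in\R$, and let the identity be the only other morphism from or to $P$. Composition with the new morphisms is forced, since the only morphism out of $X\in\R$ is its identity.

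\emph{Colimit-density.} In the category of graphs, each $X\in\R$ is the colimit of a non-empty diagram of copies of $V$ and $E$. This diagram has no cocone with vertex $P$, and there is no morphism $X\to P$. So $X$ is also its colimit in $\K$. Hence $\{V,E,P\}$ is colimit-dense.

\emph{Presentability.} All endomorphisms in $\K$ are identities, and the existence of a morphism defines a partial order on the objects in which chains have at most three elements. Given a filtered diagram $D\colon\I\to\K$, choose $i$ with $Di$ maximal among the values of $D$. The restriction of $D$ along the final functor $i/\I\to\I$ is constant at $Di$. So the colimit of $D$ exists and is preserved by every functor. In particular every object of $\K$ is finitely presentable.

\emph{Unboundedness.} Let $\G\subseteq\K$ be small and choose $X\in\R$ outside $\G$. If $P\notin\G$, then $\G$ does not separate the two morphisms $P\to X$. If $P\in\G$, consider the endomorphism of $\K(-,X)|_\G$ which interchanges the two morphisms $P\to X$ and fixes everything else. It is natural, because $\K(X',X)$ is empty for $X'\in\R\cap\G$ and because no non-identity morphism has codomain $P$. It is not induced by the identity, which is the only endomorphism of $X$. In either case $\G$ is not dense.
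\end{proof}

We can now answer the problem as it is stated.

\begin{teo}\label{vopenka}
The following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item Vop\v enka's principle holds;
\item every category with a presentable generator and a small colimit-dense subcategory is bounded.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\G_0$ be a generator made of $\lambda$-presentable objects, and let $\G_1$ be small and colimit-dense. Take $\mu$ as in Lemma~\ref{ls} for $\G_1$ and $\lambda$. Let $\G$ consist of $\G_0$ and the existing colimits of diagrams in $\G_1$ of size less than $\mu$. This is essentially small, and every object is a $\lambda$-directed colimit of objects of $\G$. The objects of $\G_0$ are $\lambda$-presentable, so Lemma~\ref{criterion} shows that $\G$ is dense.

$(2)\Rightarrow(1)$ follows from Proposition~\ref{example}, since a colimit-dense subcategory is a generator.
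\end{proof}

\section{Limit-dense subcategories}\label{limitdense}

\subsection{Coproducts as limits}

The following extends the construction given for vector spaces in \cite[Section~4]{ABCPR}. It also applies to sets, though with countable sets in place of three-element ones.

\begin{prop}\label{coproducts}
Let $\K$ be locally $\lambda$-presentable, let $\mathcal S$ be a set of objects, and put $\mu=\lambda+|\mathcal S|$. Every coproduct of objects of $\mathcal S$ is a codirected limit of coproducts of at most $\mu$ objects of $\mathcal S$.
\end{prop}
\begin{proof}
Let $X=\coprod_{i\in I}C_i$ with $C_i\in\mathcal S$. Choose $J_0\subseteq I$ with $|J_0|\leq\mu$ and a retraction $\rho\colon I\to J_0$ such that $C_{\rho i}=C_i$ for all $i$. Below, $J$ and $J'$ range over the subsets of $I$ which contain $J_0$ and have cardinality at most $\mu$. Put $X_J=\coprod_{i\in J}C_i$, and denote all the coprojections between these coproducts by $\iota$.

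Let $\rho_J\colon I\to J$ be the identity on $J$ and equal to $\rho$ elsewhere. For $J\subseteq J'$ we have $\rho_J|_{J'}\circ\rho_{J'}=\rho_J$. These functions induce an inverse system $X_{J'}\to X_J$ and a cone $r_J\colon X\to X_J$, all of whose morphisms are retractions of the corresponding $\iota$. It suffices to show that
$$\K(A,X)\longrightarrow\lim_J\K(A,X_J)$$
is bijective for each $\lambda$-presentable $A$.

The object $X$ is the $\lambda$-directed colimit of the $X_J$ along the coprojections. So any two morphisms $A\to X$ factor through a common $X_J$, and they agree if their composites with $r_J$ do. This proves injectivity.

For surjectivity let $(x_J)_J$ be a compatible family. We claim that there is $J$ with $x_{J'}=\iota x_J$ for all $J'\supseteq J$. If not, there is an increasing chain $(J_\alpha)_{\alpha<\lambda}$ with $x_{J_{\alpha+1}}\neq\iota x_{J_\alpha}$ for all $\alpha$. Its union $J$ has cardinality at most $\mu$, and $X_J=\colim_\alpha X_{J_\alpha}$. Hence $x_J=\iota y$ for some $y\colon A\to X_{J_\alpha}$. Compatibility gives $x_{J_\alpha}=y$ and $x_{J_{\alpha+1}}=\iota y$, a contradiction.

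For $J$ as in the claim, $\iota x_J\colon A\to X$ is sent to the given family.
\end{proof}

In the additive case retracts of coproducts give nothing new. This is Kaplansky's argument \cite{Kap58}, which we include since we do not assume any exactness.

\begin{lema}\label{kaplansky}
In an additive locally $\lambda$-presentable category, a retract of a coproduct of $\lambda$-presentable objects is a coproduct of $\lambda^+$-presentable objects.
\end{lema}
\begin{proof}
Let $X$ be obtained by splitting an idempotent $e$ of $Q=\coprod_{i\in I}A_i$, where each $A_i$ is $\lambda$-presentable. For $J\subseteq I$ write $Q_J$ for the corresponding summand, and call $J$ \emph{closed} if $e$ maps $Q_J$ into itself.

Unions of closed sets are closed. Moreover $e$ maps each $A_i$ into some $Q_J$ with $|J|<\lambda$, so each $i$ lies in a closed set of cardinality at most $\lambda$. Thus $I$ is the union of a continuous chain of closed sets $J_\alpha$, starting at $\emptyset$, with $|J_{\alpha+1}\setminus J_\alpha|\leq\lambda$.

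Splitting the restrictions of $e$ to the $Q_{J_\alpha}$, we obtain a continuous chain $(X_\alpha)$ starting at $0$ and with colimit $X$. Each $X_\alpha\to Q$ splits, and hence so does each $X_\alpha\to X_{\alpha+1}$. The cokernel of the latter is a retract of $Q_{J_{\alpha+1}\setminus J_\alpha}$, so it is $\lambda^+$-presentable. By transfinite induction, $X$ is the coproduct of these cokernels.
\end{proof}

\subsection{Virtually split morphisms}

Let $\C\subseteq\K$ be small. Its free completion under limits is $\mathcal P^\dagger\C=[\C,\Set]^{op}$, and there is a functor
$$L\colon\K\longrightarrow\mathcal P^\dagger\C,\qquad LX=\K(X,-)|_\C.$$
In the terminology of \cite[Section~4.3]{LT23}, this is the virtual left adjoint of the inclusion of $\C$.

\begin{Def}
A morphism $f\colon X\to Y$ of $\K$ is \emph{virtually split over $\C$} if $Lf$ has a retraction in $\mathcal P^\dagger\C$.
\end{Def}

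Explicitly, this asks that each $g\colon X\to C$ with $C\in\C$ be given an extension $\bar g\colon Y\to C$ along $f$, in such a way that $\overline{hg}=h\bar g$ for every morphism $h\colon C\to C'$ of $\C$.

\begin{lema}\label{descend}
If $X$ is a retract of a limit of a diagram in $\C$, then every morphism $f\colon X\to Y$ which is virtually split over $\C$ splits.
\end{lema}
\begin{proof}
Let $(\pi_d\colon Z\to C_d)_d$ be a limit cone with $C_d\in\C$, and let $i\colon X\to Z$ have a retraction $p$. The morphisms $\overline{\pi_di}$ form a cone, which induces $k\colon Y\to Z$ with $kf=i$. Then $pk$ is a retraction of $f$.
\end{proof}

Virtual splittings can be produced by taking limits along an ultrafilter.

\begin{prop}\label{ultra}
Let $\K$ be locally $\lambda$-presentable, let $\C\subseteq\K$ be small, and suppose that $|\K(A,C)|<\kappa$ whenever $A$ is $\lambda$-presentable and $C\in\C$. Let $I$ be a $\lambda$-directed poset with a $\kappa$-complete ultrafilter $\U$ containing all the sets $\{j\mid j\geq i\}$.

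If $f\colon X\to Y$ is the colimit in $X/\K$ of an $I$-indexed diagram of split monomorphisms $f_i\colon X\to Y_i$, then $f$ is virtually split over $\C$.
\end{prop}
\begin{proof}
Choose a retraction $r_i$ of each $f_i$, and let $g\colon X\to C$ with $C\in\C$.

A morphism $y\colon A\to Y$ with $A$ $\lambda$-presentable lifts to a compatible family $y_i\colon A\to Y_i$, defined for all sufficiently large $i$. Any two such families agree for all sufficiently large $i$. The function $i\mapsto gr_iy_i$ takes fewer than $\kappa$ values, so it is constant on a member of $\U$. Call this constant value $\varphi_g(y)\in\K(A,C)$; it does not depend on the chosen lifts.

The assignment $y\mapsto\varphi_g(y)$ is natural in $A$. Since the $\lambda$-presentable objects are dense, there is a unique $\bar g\colon Y\to C$ with $\bar gy=\varphi_g(y)$ for all $y$.

For $y=fx$ we may take $y_i=f_ix$, which gives $\bar gfx=gx$. Hence $\bar gf=g$. Finally $\varphi_{hg}(y)=h\varphi_g(y)$ for each $h\colon C\to C'$ in $\C$, and so $\overline{hg}=h\bar g$.
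\end{proof}

\begin{obs}
Ultrafilter limits of this kind go back to Isbell's work on the dual of $\Set$ \cite{Isb60}. In module theory, strongly compact cardinals are used in a related way to obtain $\kappa$-pure-injectivity; see \cite{ST20,CIS}.
\end{obs}

\subsection{The characterization theorem}

We now put these results together.

\begin{teo}\label{characterization}
For a locally presentable category $\K$ consider the following conditions:
\begin{enumerate}\setlength\itemsep{0.25em}
\item every object is a coproduct of objects from a fixed set;
\item $\K$ has a small limit-dense subcategory;
\item every object is a retract of a limit of objects from a fixed set;
\item for some regular $\lambda$, every $\lambda$-pure morphism splits;
\item every object is a retract of a product of objects from a fixed set.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)\Rightarrow(3)$ always hold. If there is a proper class of strongly compact cardinals then $(3)\Rightarrow(4)$, and if $\K$ is additive then $(4)\Rightarrow(1)$. Under both hypotheses the five conditions are equivalent.
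\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$ is Proposition~\ref{coproducts}, while $(2)\Rightarrow(3)$ and $(5)\Rightarrow(3)$ are immediate. Condition (4) persists when $\lambda$ is increased, so when assuming it we may also assume that $\K$ is locally $\lambda$-presentable.

$(3)\Rightarrow(4)$. Let $\K$ be locally $\lambda$-presentable and let $\C$ be a small subcategory witnessing (3). Take a strongly compact $\kappa>\lambda$ which exceeds $|\K(A,C)|$ for all $\lambda$-presentable $A$ and all $C\in\C$.

Let $f\colon X\to Y$ be $\kappa$-pure. In the category of arrows, write $f$ as a $\kappa$-directed colimit of morphisms $h_i\colon A_i\to B_i$ ($i\in I$) between $\kappa$-presentable objects. Let $f_i\colon X\to Y_i$ be the pushout of $h_i$ along $A_i\to X$. Then $f$ is the colimit of the $f_i$ in $X/\K$, and each $f_i$ splits by purity.

The sets $\{j\mid j\geq i\}$ generate a $\kappa$-complete filter on $I$, which extends to a $\kappa$-complete ultrafilter. By Proposition~\ref{ultra}, $f$ is virtually split over $\C$. By Lemma~\ref{descend}, it splits.

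$(4)\Rightarrow(5)$. Take $\gamma$ as in the comment after Proposition~\ref{puresub}, and let $X\in\K$. For each $u\colon A\to X$, with $A$ in a set of representatives of the $\lambda$-presentable objects, choose a $\gamma$-presentable $\lambda$-pure subobject $m_u\colon X_u\to X$ through which $u$ factors. By (4), $m_u$ has a retraction $r_u$.

The morphism $\eta=(r_u)_u\colon X\to\prod_uX_u$ is $\lambda$-pure. Indeed, if $\eta u=vh$ then $(m_u\pi_uv)h=m_ur_uu=u$, where $\pi_u$ is the projection. So $\eta$ splits by (4).

$(4)\Rightarrow(1)$. Let $X\in\K$ and let $p\colon Q=\coprod_{u\colon A\to X}A\to X$ be the canonical morphism, with $A$ as above. Every morphism from a $\lambda$-presentable object to $X$ factors through $p$.

We check that the kernel $k\colon N\to Q$ of $p$ is $\lambda$-pure. Suppose that $ku=vh$, where $h\colon A\to B$ is a morphism between $\lambda$-presentable objects. The cokernel $c$ of $h$ has $\lambda$-presentable codomain, and $pvh=0$. So $pv=pwc$ for some $w$. Then $v-wc=ky$ for some $y$, and $kyh=vh=ku$ gives $yh=u$.

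Thus $k$ splits, and $Q\cong N\oplus X'$. The restriction $X'\to X$ of $p$ induces a bijection on morphisms from $\lambda$-presentable objects, so it is invertible. Hence $X$ is a retract of $Q$, and Lemma~\ref{kaplansky} applies.
\end{proof}

In particular, under Vop\v enka's principle all five conditions are equivalent for every additive locally presentable category. We do not know whether $(3)$ implies $(2)$ without additivity.

\section{Measurable cardinals and pure semisimplicity}\label{puresemisimple}

A measurable cardinal $\kappa$ lets us apply Proposition~\ref{ultra} to chains of length $\kappa$, but not to arbitrary $\kappa$-directed posets. In this section we show that, for additive locally finitely presentable categories, such chains are already enough.

\subsection{A construction with trees}

Throughout this subsection $\K$ is an additive locally finitely presentable category which is not pure semisimple, and $b_n\colon B_n\to B_{n+1}$ is a sequence as in Proposition~\ref{bass}. Let $P=\coprod_nB_n$, with coprojections $a_n$. Let $t\colon P\to P$ be given by $ta_n=a_n-a_{n+1}b_n$.

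Call a sequence $(x_n\colon B_n\to X)_n$ \emph{solvable} if the corresponding morphism $P\to X$ factors through $t$. This means that there are $y_n\colon B_n\to X$ with
$$y_n-y_{n+1}b_n=x_n\quad\text{for all }n.$$
Solvability is preserved by composition with any morphism $X\to X'$.

\begin{lema}\label{solvable}
Every sequence which is eventually zero is solvable. The sequence $(a_n)$ is not solvable in $P$.
\end{lema}
\begin{proof}
For the first statement take $y_n=x_n+x_{n+1}b_n+x_{n+2}b_{n+1}b_n+\cdots$, which is a finite sum.

If $(y_n)$ is a solution for $(a_n)$, then for each $n$
$$y_0=a_0+a_1b_0+\cdots+a_nb_{n-1}\cdots b_0+y_{n+1}b_n\cdots b_0.$$
Let $\pi_n\colon P\to B_n$ be the projection. Since $B_0$ is finitely presentable, $\pi_ny_0=0$ for all large $n$. For such $n$ we obtain $b_{n-1}\cdots b_0=-\pi_ny_{n+1}b_n\cdots b_0$, contrary to the choice of the $b_n$.
\end{proof}

Let $S$ be a set. A \emph{node} is a finite sequence $\sigma$ of elements of $S\times S$, and we write $|\sigma|$ for its length. A \emph{branch} is an infinite sequence $\beta=((s_n,s_n'))_{n<\omega}$ of elements of $S\times S$ with $s_n\neq s_n'$ for all $n$. We write $\beta|n$ for the node formed by its first $n$ terms. Put
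$$W_0(S)=P\oplus\coprod_{\sigma,\,s\in S}B_{|\sigma|},$$
and denote the coprojections by $a_n$ and $e_{\sigma,s}$. Each branch $\beta$ determines a sequence
$$x^\beta_n=a_n+e_{\beta|n,\,s_n}-e_{\beta|n,\,s_n'}\colon B_n\longrightarrow W_0(S).$$

For a set $\Lambda$ of branches, let $W(S,\Lambda)$ be the pushout of $\coprod_\Lambda t$ along the morphism $\coprod_\Lambda P\to W_0(S)$ with components $x^\beta$. Thus a morphism $W(S,\Lambda)\to X$ consists of a morphism $W_0(S)\to X$ together with a solution for the image of $x^\beta$, for each $\beta\in\Lambda$. When $\Lambda$ is the set of all branches we write $W(S)$. We keep the names $a_n$ and $e_{\sigma,s}$ for the induced morphisms into these objects, and regard them as objects under $P$.

The sequence $(a_n)$ is not solvable in $W(S)$, but it becomes solvable in any small enough object to which $W(S)$ maps. The recursive choice of a branch in (2) below is familiar from the elementary versions of Shelah's black box; see \cite{EM02}.

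\begin{lema}\label{tree}
For any set $S$:
\begin{enumerate}\setlength\itemsep{0.25em}
\item the sequence $(a_n)$ is not solvable in $W(S)$;
\item if $g\colon W(S)\to X$ is a morphism and $|\K(B_n,X)|<|S|$ for all $n$, then $(ga_n)$ is solvable in $X$.
\end{enumerate}
\end{lema}
\begin{proof}
(1). The object $W(S)$ is the $\aleph_1$-directed colimit of the $W(S,\Lambda)$ with $\Lambda$ countable, and $P$ is $\aleph_1$-presentable. So a solution in $W(S)$ would give a solution in some $W(S,\Lambda)$ with $\Lambda$ countable. By Lemma~\ref{solvable} it is enough to construct a retraction of $P\to W(S,\Lambda)$.

List $\Lambda$ without repetitions as $\beta^0,\beta^1,\dots$. For each $k$ choose $n_k$ such that $\beta^k|n_k\neq\beta^l|n_k$ for all $l<k$. Then a node $\sigma$ has the form $\beta^k|n$, with $n\geq n_k$, for at most one $k$.

Define $W_0(S)\to P$ to be the identity on $P$, and as follows on the other summands. If $n\geq n_k$ and the term of $\beta^k$ with index $n$ is $(s,s')$, send $e_{\beta^k|n,\,s}$ to $-a_n$. Send all the remaining $e_{\sigma,s}$ to $0$. Since $s\neq s'$, the image of $x^{\beta^k}_n$ is zero for $n\geq n_k$. So the image of each $x^{\beta^k}$ is solvable, and the morphism extends to $W(S,\Lambda)$.

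(2). We choose a branch $\beta$ recursively. Once $\sigma=\beta|n$ is known, the function $s\mapsto ge_{\sigma,s}$ from $S$ to $\K(B_n,X)$ is not injective. Choose $s_n\neq s_n'$ on which it agrees. Then $gx^\beta_n=ga_n$ for all $n$, and $x^\beta$ is solvable in $W(S)$.
\end{proof}

Next we compare the objects $W(\kappa)$ and $W(\kappa^+)$.

\begin{lema}\label{chain}
Let $\kappa$ be an uncountable regular cardinal. The set of branches for $S=\kappa^+$ is the union of an increasing chain $(\Lambda_i)_{i<\kappa}$ such that, for each $i$, there is a morphism $W(\kappa^+,\Lambda_i)\to W(\kappa)$ under $P$.
\end{lema}
\begin{proof}
By regularity, any $\kappa$ functions $\kappa\to\kappa$ are eventually dominated by a single one. So we can recursively choose functions $h_s\colon\kappa\to\kappa$, for $s<\kappa^+$, such that $h_s(j)\neq h_{s'}(j)$ for all large $j$ whenever $s\neq s'$.

Let $\Lambda_i$ consist of the branches $((s_n,s_n'))_n$ such that $h_{s_n}(j)\neq h_{s_n'}(j)$ for all $n$ and all $j\geq i$. These sets increase with $i$. Since $\kappa$ has uncountable cofinality, they exhaust the branches.

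For a node or branch $\sigma$ over $\kappa^+$, let $\sigma[i]$ be the result of replacing each entry $s$ by $h_s(i)$. Sending $a_n$ to $a_n$ and $e_{\sigma,s}$ to $e_{\sigma[i],\,h_s(i)}$ defines a morphism $W_0(\kappa^+)\to W(\kappa)$. If $\beta\in\Lambda_i$, then $\beta[i]$ is a branch and $x^\beta$ is sent to the solvable sequence $x^{\beta[i]}$. So the morphism extends to $W(\kappa^+,\Lambda_i)$.
\end{proof}

\subsection{The finitely presentable case}

We can now prove the main result of this section.

\begin{teo}\label{measurable}
Let $\K$ be additive and locally finitely presentable, and let $\C\subseteq\K$ be small. Let $\kappa$ be a measurable cardinal which exceeds $|\K(A,C)|$ whenever $A$ is finitely presentable and $C$ is either finitely presentable or in $\C$. If every object of $\K$ is a retract of a limit of a diagram in $\C$, then $\K$ is pure semisimple.
\end{teo}
\begin{proof}
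Suppose that $\K$ is not pure semisimple, and put $X=W(\kappa)$.

Since $\kappa^{\aleph_0}=\kappa$, the object $X$ is the colimit of a diagram of size $\kappa$ of finitely presentable objects. It is therefore a directed colimit of at most $\kappa$ finitely presentable objects, and so $|\K(B_n,X)|\leq\kappa$ for all $n$.

With $\Lambda_i$ as in Lemma~\ref{chain}, form the pushouts
$$Y_i=X+_PW(\kappa^+,\Lambda_i)\qquad\text{and}\qquad Y=X+_PW(\kappa^+).$$
The coprojection $f\colon X\to Y$ is the colimit in $X/\K$ of the $\kappa$-chain of coprojections $X\to Y_i$. Each of these splits, by Lemma~\ref{chain}.

A non-principal $\kappa$-complete ultrafilter on $\kappa$ contains all final segments. So $f$ is virtually split over $\C$ by Proposition~\ref{ultra}, and it splits by Lemma~\ref{descend}.

A retraction of $f$ gives a morphism $W(\kappa^+)\to X$ under $P$. By Lemma~\ref{tree}(2), the sequence $(a_n)$ is then solvable in $X=W(\kappa)$. This contradicts Lemma~\ref{tree}(1).
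\end{proof}

\begin{cor}\label{lfp}
Assume that there is a proper class of measurable cardinals. The following are equivalent for an additive locally finitely presentable category $\K$:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\K$ is pure semisimple;
\item $\K$ has a small limit-dense subcategory;
\item every object of $\K$ is a retract of a limit of objects from a fixed set.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold without the assumption.
\end{cor}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Lemma~\ref{kaplansky} and Proposition~\ref{coproducts}. The implication $(2)\Rightarrow(3)$ is immediate, and $(3)\Rightarrow(1)$ is Theorem~\ref{measurable}.
\end{proof}

We do not know whether measurable cardinals can replace strongly compact ones in Theorem~\ref{characterization} in general.

\subsection{Modules}

It remains to see what happens when the measurable cardinals form a set. In that case Isbell proved that vector spaces have a small codense subcategory \cite[Theorem~8.1]{Isb64}; for the converse see \cite{Ros75}. We need the corresponding statement for modules. Its proof is a variant of the argument for \L o\'s's theorem on slender groups \cite[Chapter~III]{EM02}, and we give it for completeness.

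\begin{prop}\label{codense}
Let $\mu$ be an infinite cardinal such that every $\mu^+$-complete ultrafilter is principal. Then the abelian groups of cardinality at most $\mu$ are codense in $\Ab$. For any ring $R$, the right $R$-modules of cardinality at most $\mu^{|R|}$ are codense among all right $R$-modules.
\end{prop}
\begin{proof}
Let $\C$ be the subcategory in question and let $X$ be an object. An element of the limit of the canonical diagram of $X$ is a family $\xi$ which assigns an element $\xi(g)\in C$ to each $g\colon X\to C$ with $C\in\C$, naturally in $C$. We must show that $\xi$ is evaluation at a unique element of $X$. Uniqueness holds because $\C$ contains the cogenerator $\Hom_\ZZ(R,\QQ/\ZZ)$, where $R=\ZZ$ in the case of groups.

\emph{Direct sums of countable groups.} Let $X=\bigoplus_{i\in I}C_i$ with each $C_i$ countable. Suppose that $(g_j\colon X\to C'_j)_j$ is a family of at most $\mu$ morphisms into objects of $\C$, and that each element of $X$ is killed by almost all $g_j$. Applying $\xi$ to the induced morphism $X\to\bigoplus_jC'_j$ shows that
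\begin{equation}\label{finite}
\xi(g_j)=0\ \text{ for almost all }j,\qquad\text{and}\qquad\xi\Big(\sum_jg_j\Big)=\sum_j\xi(g_j)\ \text{ if all }C'_j\text{ are equal.}
\end{equation}
In particular $\xi$ vanishes on almost all the projections $X\to C_i$. Subtracting an evaluation, we may assume that it vanishes on all of them. We now have to show that $\xi=0$.

For $S\subseteq I$ let $p_S$ be the idempotent of $X$ projecting onto $\bigoplus_{i\in S}C_i$. Call $S$ \emph{null} if $\xi(gp_S)=0$ for all $g$. Singletons are null, and so are subsets of null sets. By \eqref{finite}, a union of at most $\mu$ null sets is null, and there is no infinite family of pairwise disjoint non-null sets.

If $I$ were not null, there would therefore be a non-null $S$ which is not the disjoint union of two non-null sets. The non-null subsets of $S$ would form a non-principal $\mu^+$-complete ultrafilter. So $I$ is null, and $\xi=0$.

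\emph{Arbitrary groups.} Embed $X$ in a divisible group $D$, which is a direct sum of countable groups. By the first step there is $d\in D$ with $\xi(h|_X)=h(d)$ for all $h\colon D\to C$ with $C\in\C$. Every $h\colon D\to\QQ/\ZZ$ which kills $X$ then kills $d$, so $d\in X$.

Given $g\colon X\to C$ and $\chi\colon C\to\QQ/\ZZ$, the morphism $\chi g$ extends to $D$. Hence $\chi(\xi(g))=\xi(\chi g)=\chi(g(d))$. As $\chi$ is arbitrary, $\xi(g)=g(d)$.

\emph{Modules.} An additive map $f\colon X\to C$, where $C$ is a group of cardinality at most $\mu$, corresponds to the $R$-linear map $\tilde f\colon X\to\Hom_\ZZ(R,C)$ given by $\tilde f(x)(r)=f(xr)$. The family $f\mapsto\xi(\tilde f)(1)$ is natural in $C$. By the previous step it is evaluation at some $x\in X$.

For an $R$-linear $g\colon X\to C$ with $C\in\C$, and an additive $\chi\colon C\to\QQ/\ZZ$, we have $\widetilde{\chi g}=\tilde\chi g$. Therefore
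$$\chi(\xi(g))=\tilde\chi(\xi(g))(1)=\xi(\widetilde{\chi g})(1)=\chi(g(x)).$$
As before, it follows that $\xi(g)=g(x)$.
\end{proof}

This gives the complete answer for module categories.

\begin{teo}\label{modules}
The following are equivalent for a ring $R$:
\begin{enumerate}\setlength\itemsep{0.25em}
\item the category of right $R$-modules has a small limit-dense subcategory;
\item $R$ is right pure semisimple, or the measurable cardinals form a set.
\end{enumerate}
\end{teo}
\begin{proof}
If the measurable cardinals form a set, then (1) holds by Proposition~\ref{codense}, since a codense subcategory is limit-dense. Otherwise the equivalence is given by Corollary~\ref{lfp}.
\end{proof}

The ring $\ZZ$ is not pure semisimple, since $\QQ$ is not a summand of a direct sum of cyclic groups. So the large cardinal assumption of Corollary~\ref{lfp} is in fact equivalent to its conclusion. Keeping track of the sizes involved, we also obtain:

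\begin{cor}\label{countable}
Every abelian group is a limit of a diagram of countable abelian groups if and only if there is no measurable cardinal.
\end{cor}
\begin{proof}
If there is no measurable cardinal, apply Proposition~\ref{codense} with $\mu=\aleph_0$. If $\kappa$ is measurable, apply Theorem~\ref{measurable} to $\K=\Ab$, with $\C$ the countable groups.
\end{proof}

\end{document}
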